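\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\hT}{\hat{\mathcal T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{\bf A short proof of bootstrap validity for simultaneous inference on high-dimensional monotone trends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Luo and Wu on joint simultaneous confidence bands (SCBs) for monotone trends of a high-dimensional nonstationary time series. The theorem consists of a Gaussian coupling for the rearranged local linear estimator and the consistency of a bootstrap. Its original proof relies on a sequential invariance principle, a trace-norm theorem on covariance estimation and a second sequential coupling. We use none of these. One Taylor expansion linearizes the estimator, and one interpolation inequality, proved here, gives both the coupling and the bootstrap comparison. The only external result beyond textbook facts is Nazarov's inequality, which the original proof also needs. The argument also improves the bootstrap error rate.
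\end{abstract}

\section{Introduction}

Trends in climate and environmental records are often believed to be smooth and increasing, while the noise around them is dependent and changes over time. Monotone rearrangement turns a kernel smoother into an estimator that respects this belief. A smooth version was introduced by \citet{DNP}, who found its pointwise limit law. \citet{Neu} showed that rearrangement preserves uniform rates of convergence, and \citet{CFG} used it to improve a given confidence band.

\citet{LW}, henceforth LW, constructed joint SCBs centered at the rearranged estimator for a growing number of trends with nonstationary errors. Their main result, Theorem 4.1 of that paper, couples the estimation error to an explicit Gaussian process and shows that a block multiplier bootstrap in the style of \citet{Zhou} reproduces the law of its supremum. Our aim is to prove both assertions by a short and direct argument.

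The proof of LW is the only one we know. It takes three results from \citet{MS}, the deepest of which rests on the martingale embedding of \citet{EMZ}. The later Wasserstein bounds of \citet{LYZ} for nonstationary series use this embedding too. Table~\ref{tab} shows what takes the place of each step.

\begin{table}[ht]
\centering\small
\caption{The two proofs, step by step}\label{tab}
\begin{tabular}{|p{2.7cm}|p{5.2cm}|p{6.6cm}|}
\hline
Step & This paper & \citet{LW}\\ \hline
Rearrangement & One Taylor expansion of the equation defining the estimator & Separate expansions of the inversion functional for the estimator, its bias and the bootstrap weights\\ \hline
Coupling & Filter, add noise, interpolate & Invariance principle of \citet{MS}\\ \hline
Covariance & Entrywise moment bound & Trace-norm theorem of \citet{MS}\\ \hline
Bootstrap & The same interpolation & A second sequential coupling\\ \hline
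Nondegeneracy & Cauchy--Schwarz & Case analysis of boundary kernel integrals\\ \hline
\end{tabular}
\end{table}

Two observations drive the proof. First, a kernel estimator does not need all partial sums of the errors to be coupled, because it can be written in terms of their exponential moving average. After a little Gaussian noise is added, this average is close \emph{in total variation} to its Gaussian counterpart, so the two can be made equal. Second, the bootstrap assertion concerns two Gaussian laws, and for these an entrywise comparison of covariances is enough.

The tools are known. Smoothing by Gaussian noise is the idea behind the coupling of \citet{Yur}; see \citet[Chapter 10]{Pol}. The closest work in this direction is \citet{CMU}, who extend that coupling to martingales and apply it to local polynomial estimators. We have not seen the preliminary exponential filter used for this purpose. Our interpolation is the Slepian--Stein argument used by \citet{Rol}, \citet{CCK13} and, for time series, \citet{ZC}. The comparison of Gaussian maxima follows \citet{Cha} and \citet{CCK15}, and the finite-range approximation of the errors follows \citet{LL}. We prove the versions that we need.

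Section~\ref{s:not} fixes notation and Section~\ref{s:est} defines the estimator. Section~\ref{s:main} states the assumptions and results, and Section~\ref{s:dis} comments on their scope. Appendix~\ref{s:proofs} contains the proofs.

\section{Notation}\label{s:not}

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the largest absolute entry of a vector or matrix, and $\|X\|_r=(\E|X|^r)^{1/r}$. For matrices, $\langle A,B\rangle=\tr(A^\top B)$ and $\|\cdot\|_{\tr}$ is the trace norm. Note that $\|\E XY^\top\|_{\tr}\le\|X\|_2\|Y\|_2$. A function $f$ on $[0,1]$ has supremum norm $\|f\|_\infty$ and Lipschitz constant $\Lip f$.

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are nonrandom and uniform in $n$, the coordinate and the time point. ``With high probability'' (w.h.p.) means with probability $1-O(1/n)$. A sequence is \emph{$d$-dependent} if two subfamilies are independent whenever their index sets are at distance at least $d$.

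\section{The rearranged estimator}\label{s:est}

With $t_j=j/n$, we observe
\[
y_{j,k}=m_k(t_j)+e_{j,k},\qquad 1\le j\le n,\quad 1\le k\le p,
\]
where the $m_k$ are increasing and the vectors $e_j=(e_{j,k})_{k\le p}$ are centered. Take kernels $K_r,K_d$ and bandwidths $h_{r,k}\asymp h_r$, $h_{d,k}\asymp h_d$. Let $\hat m_{k,g}$ be the local linear estimator of $m_k$ with kernel $K_r$ and bandwidth $g$. Its jackknife correction is $\tilde m_k=2\hat m_{k,h_{r,k}/\sqrt2}-\hat m_{k,h_{r,k}}$. The monotone estimator $\hat m_{I,k}$ is the inverse of
\[
F_k(s)=\frac1N\sum_{i=1}^N\mathbb K\Big(\frac{s-\tilde m_k(i/N)}{h_{d,k}}\Big),\qquad \mathbb K(x)=\int_{-\infty}^xK_d(v)\,dv .
\]
Let $\underline m_k$ and $\overline m_k$ be the minimum and maximum of $\tilde m_k$ on $[h_{r,k},1-h_{r,k}]$. Inference takes place on the random interval
\[
\hT=\bigcap_{k=1}^p\Big([F_k(\underline m_k),F_k(\overline m_k)]\cap[h_{d,k}\log h_{d,k}^{-1},\,1-h_{d,k}\log h_{d,k}^{-1}]\Big).
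\]

\section{Joint SCBs for monotone trends in high dimensions}\label{s:main}

\subsection{Assumptions}

Let $e_j=G(t_j,\Upsilon_j)$, where $\Upsilon_j=(\dots,\varepsilon_{j-1},\varepsilon_j)$ and the $\varepsilon_j$ are i.i.d. Obtain $\Upsilon_j'$ from $\Upsilon_j$ by replacing $\varepsilon_0$ with an independent copy. The dependence measure of \citet{Wu} and the long-run covariance are
\[
\delta_q(j)=\sup_{u\in[0,1]}\|G(u,\Upsilon_j)-G(u,\Upsilon_j')\|_q,\qquad
\Sigma_G(u)=\sum_{v\in\mathbb Z}\gamma_v(u),
\]
where $\gamma_v(u)=\Cov(G(u,\Upsilon_0),G(u,\Upsilon_v))$. Fix constants $\alpha,\chi\in(0,1)$ and $q\ge2$, and let $\Theta=\Theta(p)$.
\begin{description}\itemsep0pt
\item[(A1)] $\|m_k'\|_\infty+\|m_k''\|_\infty+\Lip m_k''\lesssim1$.
\item[(A2)] $m_k'\ge M$ on $[0,1]$ for a constant $M>0$.
\item[(B1)] $p\vee\Theta\lesssim n^\alpha$ and $\sup_u\|G(u,\Upsilon_0)\|_q\lesssim\Theta$.
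\item[(B2)] $\delta_q(j)\lesssim\Theta\chi^j$ for $j\ge0$.
\item[(B3)] $\sum_{j=2}^n\|G(t_j,\Upsilon_0)-G(t_{j-1},\Upsilon_0)\|_2\lesssim\Theta$.
\item[(B4)] The eigenvalues of $\Sigma_G(u)$ lie in a fixed interval $[\underline\Lambda,\Lambda]\subset(0,\infty)$.
\item[(B5)] $\E\exp(c|e_{j,k}|)\lesssim1$ for a constant $c>0$.
\item[(C1)] $K_r$ and $K_d$ are symmetric densities supported on $[-1,1]$. They are Lipschitz on $\R$, with derivatives of bounded variation.
\item[(C2)] $n=O(N)$, $nh_r^3\to\infty$, $nh_r^7\to0$, $h_d=o(h_r)$, $Nh_d^3\to\infty$ and $R_n=o(h_d)$, where $R_n=h_r^2+\log^3n/\sqrt{nh_r}$.
\end{description}

\begin{remark}
These are the assumptions of LW, with two differences in wording. Their (A1) displays only the bound on $\Lip m_k''$, but their proofs invoke it to bound the lower derivatives uniformly in $k$, so we have written this out. Their (C1) asks for bounded second derivatives. Ours is weaker and includes the Epanechnikov kernel.
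\end{remark}

\subsection{Gaussian approximation}

Put $\tilde K_r(x)=2\sqrt2K_r(\sqrt2x)-K_r(x)$ and $\nu_a=\nu_{a,k}(u)=\int_{-u/h_{r,k}}^{(1-u)/h_{r,k}}x^aK_r(x)\,dx$. For a sequence $x=(x_j)_{j\le n}$ in $\R^p$ define
\[
S_kx(u)=\frac1{nh_{r,k}}\sum_{j=1}^n\frac{\nu_2-\nu_1(t_j-u)/h_{r,k}}{\nu_0\nu_2-\nu_1^2}\,\tilde K_r\Big(\frac{t_j-u}{h_{r,k}}\Big)x_{j,k}.
\]
Let $\Sigma_j=\Sigma_G(t_j)$. For independent $V_j\sim N_p(0,\Sigma_j)$, the Gaussian process of LW is
\[
\V_k(t)=\sum_{i=1}^NW_{i,k}(t)\,S_kV(i/N),\qquad
W_{i,k}(t)=\frac{m_k'(t)}{Nh_{d,k}}K_d\Big(\frac{m_k(i/N)-m_k(t)}{h_{d,k}}\Big).
\]

\begin{prop}\label{prop}
Under (A1)--(A2), (B1)--(B5) and (C1)--(C2), independent $V_j\sim N_p(0,\Sigma_j)$ can be constructed on an extension of the probability space so that
\[
\max_k\sup_{t\in\hT}|m_k(t)-\hat m_{I,k}(t)-\V_k(t)|
=O_p\Big(\frac{R_n^2}{h_d}+\frac{R_nh_d^2}{h_r^2}+\frac{\Theta n^{1/3}\log^{5/2}n}{nh_r}\Big).
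\]
\end{prop}

\subsection{Bootstrap of the joint SCBs}

Choose a window size $L$ and form the residuals $\hat e_{j,k}=y_{j,k}-\tilde m_k(t_j)$. For $j\ge L$ let
\[
\hat B_j=\sum_{i=j-L+1}^j\hat e_i,\qquad \hat\Sigma_j=\hat B_j\hat B_j^\top/L,
\]
and let $\hat\Sigma_j=0$ for $j<L$. In the notation of LW, $\hat\Sigma_j=\hat Q(j)-\hat Q(j-1)$. Given $\Upsilon_n$, draw independent $V_j^*\sim N_p(0,\hat\Sigma_j)$ and set
\[
\V_k^*(t)=\sum_{i=1}^N\hat W_{i,k}(t)\,S_kV^*(i/N),\qquad
\hat W_{i,k}(t)\propto K_d\Big(\frac{\tilde m_k(i/N)-\hat m_{I,k}(t)}{h_{d,k}}\Big),\quad\sum_{i=1}^N\hat W_{i,k}(t)=1.
\]
The joint SCBs are centered at $\hat m_{I,k}$, and their half-width is a conditional quantile of $\max_k\sup_{\hT}|\V_k^*|$. With $c_q=(q-2)/(6q-4)$, define
\begin{align*}
\varphi_n&=\Theta^2\big(\sqrt{npL}+n/L\big)+p^{3/2}L\sqrt n\Big(\Theta R_n+\sqrt n\,h_r^5+\frac{\sqrt n\log^6n}{nh_r}\Big),\\
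\rho_n&=\frac{\Theta(p/n)^{c_q}\sqrt{n\log n}}{nh_r}\ \vee\ \frac{\sqrt{(\sqrt{n\varphi_np}+\varphi_n+p)\log n}}{nh_r}.
\end{align*}

\begin{thm}[Theorem 4.1 of LW]\label{thm}
In addition to the assumptions of Proposition~\ref{prop}, suppose that
\begin{equation}\label{rate}
\rho_n\sqrt{nh_r\log(Np)}\to0,\qquad\sqrt{nh_r\log(Np)\log(np)}=o(Nh_d).
\end{equation}
Then the $V_j$ of Proposition~\ref{prop} satisfy
\begin{equation}\label{GA}
\max_k\sup_{t\in\hT}|m_k(t)-\hat m_{I,k}(t)-\V_k(t)|
=O_p\Big(\frac{R_n^2+h_d^3}{h_d}+\frac{\Theta(p/n)^{c_q}\sqrt{n\log n}}{nh_r}\Big),
\end{equation}
and
\begin{equation}\label{boot}
\sup_{x\in\R}\Big|\Pp\Big(\max_k\sup_{t\in\hT}\sqrt{nh_r}|\V_k(t)|\le x\Big)-\Pp\Big(\max_k\sup_{t\in\hT}\sqrt{nh_r}|\V_k^*(t)|\le x\,\Big|\,\Upsilon_n\Big)\Big|\to_p0.
\end{equation}
\end{thm}

\begin{remark}
We prove that the left side of \eqref{boot} is $O_p(h_r^{1/6}\log^{3/2}n)$. The rate given by LW contains the term $\{\rho_n\sqrt{nh_r\log(Np)}\}^{1/2}$. This is at least of order $h_r^{1/16}$, because $\varphi_n\gtrsim n/L+nLh_r^5\ge nh_r^{5/2}$. Our proof uses neither $n=O(N)$ nor the second condition in \eqref{rate}.
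\end{remark}

\section{Discussion}\label{s:dis}

Theorem~\ref{thm} is proved in full, including the dependence of $\hT$ on the data. We do not treat the regression analogue or the penalized bands that LW also study. Assumption (A2) is essential to our linearization; see \citet{DKV} for rearrangements of estimators of a flat function.

LW also state \eqref{GA} as a separate proposition without \eqref{rate}. Proposition~\ref{prop} gives that statement whenever $R_n\asymp h_r^2$, which \eqref{rate} implies. For smaller $h_r$ our middle term exceeds their $h_d^2$, and we claim only our bound. The term arises because $S_k$ is not exactly the jackknife smoother just outside $[h_{r,k},1-h_{r,k}]$.

\appendix
\section{Proofs}\label{s:proofs}

The assumptions of Proposition~\ref{prop} are in force and $n$ is large. Abbreviate
\[
h=h_r,\qquad b=h_d,\qquad\ell=nh,\qquad D=\lceil\log^2n\rceil .
\]
By (C2) we have $h^2+\ell^{-1/2}\le R_n=o(b)$, $b=o(h)$, $h\le n^{-1/7}$ and $1/N=o(b^3)$.

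All suprema over time are controlled by one quantity. For a finite sequence $x$ of vectors or matrices, extended by zero, let
\[
\M(x)=\frac1\ell\max_I\Big|\sum_{j\in I}x_j\Big|_\infty,
\]
where $I$ runs over integer intervals with $|I|\le\ell$ elements. Call a real sequence $(w_j)_{j\in\mathbb Z}$ \emph{local} if it vanishes outside an interval of length $O(\ell)$ and $\sum_j|w_{j+1}-w_j|\lesssim1/\ell$. Then $|w_j|\lesssim1/\ell$, and summation by parts gives
\begin{equation}\label{abel}
\Big|\sum_jw_jx_j\Big|_\infty\lesssim\M(x).
\end{equation}

By Markov's inequality and a union bound, polynomially many variables with $\|X\|_{\log n}\le a$ are all $O(a)$ w.h.p. We call this the \emph{maximal bound}. In particular, if $x$ is a centered Gaussian array of polynomial size and the entries of the sums in $\M(x)$ have variance $O(\ell)$, then
\begin{equation}\label{gauss}
\M(x)\lesssim\sqrt{(\log n)/\ell}\qquad\text{w.h.p.}
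\end{equation}
Finally, let $\mathcal E=\{\M(e)\le R_n\}$. This event holds w.h.p.\ by Lemma~\ref{l:dep}.

\subsection{Proofs of the main results}

\subsubsection{Proof of Proposition~\ref{prop}}

Work on $\mathcal E$ and let $t\in\hT$. By Lemma~\ref{l:re}(i) and (ii), the weights $W_{i,k}(t)\ge0$ have bounded sum and vanish unless $i/N$ is within $O(b)$ of $[h_{r,k},1-h_{r,k}]$. Inserting Lemma~\ref{l:ll}(iii) into Lemma~\ref{l:re}(iii) therefore gives
\[
\hat m_{I,k}(t)-m_k(t)=\sum_iW_{i,k}(t)\,S_ke(i/N)+O(R_n^2/b+R_nb^2/h^2),
\]
where we used $h^3\le R_n^2/b$ and $b^2\le R_nb^2/h^2$. Replace $S_ke$ by $S_kV$ using Lemma~\ref{l:cou}, and rename $-V_j$ as $V_j$. \qed

\subsubsection{Proof of Theorem~\ref{thm}}

\paragraph{Step 1: the rate condition and \eqref{GA}.}
By \eqref{rate}, $\rho_n^2\ell\to0$. Hence $\sqrt{n\varphi_n}=o(\ell)$, and so
\[
\Theta^2\sqrt{nL}+\Theta^2n/L+nLh^5\le\varphi_n=o(nh^2).
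\]
Since $\Theta^2\gtrsim1$ by Lemma~\ref{l:dep}(i), it follows that
\begin{equation}\label{regime}
h^{-2}\le L\le h^{-3},\qquad\Theta^2\le L\le\ell h^3 .
\end{equation}
In particular $\ell^{-1/2}\le h^{5/2}$, so $R_n\asymp h^2$. Also $c_q<1/6$, so $n^{1/3}\log^{5/2}n\lesssim(p/n)^{c_q}\sqrt n$. Thus Proposition~\ref{prop} implies \eqref{GA}.

\paragraph{Step 2: a fixed grid and fixed weights.}
Let $\T$ be the nonrandom interval of Lemma~\ref{l:re} and put $\mathcal G=\T\cap\{t_1,\dots,t_n\}$. Let
\[
Z=\Big(\sqrt\ell\sum_iW_{i,k}(t)\,S_kV(i/N)\Big)_{k\le p,\ t\in\mathcal G},
\]
and let $Z^*$ be the same vector with $V^*$ in place of $V$. Both have dimension $d\le np$. Denote the two suprema in \eqref{boot} by $\Xi$ and $\Xi^*$, and write $\Pp^*=\Pp(\,\cdot\mid\Upsilon_n)$.

On $\mathcal E$, every point of $\hT$ is within $O(R_n)$ of a point of $\mathcal G$, and conversely, by Lemma~\ref{l:re}(i). Apply Lemma~\ref{l:re}(iv) to $f=S_kV$ and $f=S_kV^*$. By Lemma~\ref{l:ll}(i) and $R_n/h+b\lesssim h$,
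\[
\big|\Xi-|Z|_\infty\big|\lesssim h\sqrt\ell\,\M(V),\qquad
\big|\Xi^*-|Z^*|_\infty\big|\lesssim h\sqrt\ell\,\M(V^*).
\]
From now on $\Pp^*$ is evaluated on the event, of probability $1-O(1/n)$, where both $\mathcal E$ and the bound of Lemma~\ref{l:cov} hold. By that bound and (B4), \eqref{gauss} applies to $V$ under $\Pp$ and to $V^*$ under $\Pp^*$. With $\delta=h^{1/6}\log n$ we obtain
\begin{equation}\label{grid}
\Pp\big(\big|\Xi-|Z|_\infty\big|>\delta\big)+\Pp^*\big(\big|\Xi^*-|Z^*|_\infty\big|>\delta\big)\lesssim1/n .
\end{equation}

\paragraph{Step 3: covariances.}
By Lemma~\ref{l:re}(ii) and Lemma~\ref{l:ll}(i) and (iii), each coordinate of $Z$ has the form $\sqrt\ell\sum_{j=1}^nw_jV_{j,k}$, where $w$ is nonrandom and local and $\sum_{j=1}^nw_j=1+o(1)$. Only $O(\ell)$ of the $w_j$ are nonzero. By Cauchy--Schwarz, the variance of this coordinate is at least
\begin{equation}\label{var}
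\underline\Lambda\,\ell\sum_{j=1}^nw_j^2\gtrsim\Big(\sum_{j=1}^nw_j\Big)^2\gtrsim1 .
\end{equation}
If $w$ and $w'$ are local, so is $(\ell w_jw_j')_j$. Hence \eqref{abel} and Lemma~\ref{l:cov} give
\begin{equation}\label{covdiff}
|\Cov(Z^*\mid\Upsilon_n)-\Cov Z|_\infty\lesssim\M(\hat\Sigma-\Sigma)\lesssim h^{1/2}\log^{5/2}n .
\end{equation}

\paragraph{Step 4: comparison.}
Let $\beta=\delta^{-1}\log(2d)$ and $\phi(z)=\beta^{-1}\log\sum_{i\le d}(e^{\beta z_i}+e^{-\beta z_i})$. Direct calculation shows that
\[
0\le\phi(z)-|z|_\infty\le\delta,\qquad\sum_i|\partial_i\phi|\le1,\qquad\sum_{i,i'}|\partial_i\partial_{i'}\phi|\le2\beta .
\]
Fix a smooth $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $x\in\R$, the function $f=\psi((\phi-x)/\delta)$ satisfies
\[
1\{|z|_\infty\le x\}\le f(z)\le1\{|z|_\infty\le x+2\delta\},\qquad\sum_{i,i'}|\partial_i\partial_{i'}f|\lesssim\delta^{-2}\log n .
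\]
By \eqref{covdiff} and the Gaussian case of Lemma~\ref{l:int},
\[
|\E f(Z)-\E(f(Z^*)\mid\Upsilon_n)|\lesssim\epsilon:=h^{1/6}\log^{3/2}n,
\]
uniformly in $x$. Put $\Phi(x)=\Pp(|Z|_\infty\le x)$. In view of \eqref{grid}, both $\Pp(\Xi\le x)$ and $\Pp^*(\Xi^*\le x)$ lie between $\Phi(x-3\delta)-O(\epsilon)$ and $\Phi(x+3\delta)+O(\epsilon)$. By \eqref{var} and Lemma~\ref{l:naz} applied to $(Z,-Z)$,
\[
\Phi(x+3\delta)-\Phi(x-3\delta)\lesssim\delta\sqrt{\log n}=\epsilon .
\]
So the left side of \eqref{boot} is $O(\epsilon)$ w.h.p., and $\epsilon\to0$. \qed

\subsection{Covariance estimation}

Here and in the next subsection we use the $D$-dependent vectors and their covariances
\[
\bar e_j=\E(e_j\mid\varepsilon_{j-D+1},\dots,\varepsilon_j),\qquad\Gamma_{ji}=\E\bar e_j\bar e_i^\top\qquad(1\le i,j\le n).
\]
Their properties are collected in Lemma~\ref{l:dep}.

\begin{lem}\label{l:cov}
If \eqref{regime} holds, then $\M(\hat\Sigma-\Sigma)\lesssim h^{1/2}\log^{5/2}n$ w.h.p.
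\end{lem}

\begin{proof}
Define $\bar B_j$ and $\bar\Sigma_j$ like $\hat B_j$ and $\hat\Sigma_j$, with $\bar e$ in place of $\hat e$.

\emph{Residuals.} W.h.p., for all $j$ we have $|\bar B_j|_\infty\lesssim\sqrt L\log^{5/2}n$, by Lemma~\ref{l:dep}(iii) and the maximal bound. Also $|\hat B_j-\bar B_j|_\infty\lesssim LR_n+1\lesssim Lh^2$, by Lemmas~\ref{l:ll}(ii) and \ref{l:dep}(i). Therefore
\[
\M(\hat\Sigma-\bar\Sigma)\le\max_j|\hat\Sigma_j-\bar\Sigma_j|_\infty\lesssim\sqrt L\,h^2\log^{5/2}n+Lh^4\lesssim h^{1/2}\log^{5/2}n .
\]

\emph{Fluctuation.} The sequence $\bar\Sigma_j$ is $2L$-dependent, as $D\le L$. By Lemma~\ref{l:dep}(iii) and Cauchy--Schwarz, its entries have $\|\cdot\|_{\log n}\lesssim\log^5n$. So \eqref{MZ} and the maximal bound give, w.h.p.,
\[
\M(\bar\Sigma-\E\bar\Sigma)\lesssim\sqrt{L/\ell}\,\log^6n\le h\log^6n .
\]

\emph{Mean.} For an interval $I\subset[1,n]$ with $|I|\le\ell$, we have $\sum_{j\in I}\E\bar\Sigma_j=\sum_{i,i'}c_{ii'}\Gamma_{ii'}$, where
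\[
c_{ii'}=L^{-1}\#\{j\in I:\ j\ge L,\ j-L<i,i'\le j\}\in[0,1].
\]
For all but $O(L)$ values of $i$, the set $\{i,\dots,i+L-1\}$ is either contained in $I\cap[L,n]$ or disjoint from $I$. For such $i$, $c_{ii'}=1\{i\in I\}(1-|i-i'|/L)_+$. The entries of $\Gamma_{ii'}$ are bounded and vanish when $|i-i'|\ge D$. Hence
\[
\Big|\sum_{j\in I}\E\bar\Sigma_j-\sum_{i\in I}\sum_{i'}\Gamma_{ii'}\Big|_\infty\lesssim LD+\ell D^2/L .
\]
With Lemma~\ref{l:dep}(ii) this gives $\M(\E\bar\Sigma-\Sigma)\lesssim D^2(L/\ell+1/L+\Theta^2/\ell)\lesssim D^2h^2$. The first of the three bounds dominates.
\end{proof}

\subsection{Lemmas on Gaussian approximation}

\begin{lem}\label{l:int}
Let $X=\sum_{j=1}^nX_j$, where the $X_j$ are centered $D$-dependent vectors with $\|X_j\|_3\le\mu$, and let $Y$ be a centered Gaussian vector. Let $f$ be smooth with bounded derivatives up to order three, and let $C_f$ bound its third derivatives along unit vectors. Then
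\[
|\E f(X)-\E f(Y)|\lesssim\sup_z|\langle\nabla^2f(z),\Cov X-\Cov Y\rangle|+C_f\,nD^2\mu^3,
\]
with an absolute constant. For any centered Gaussian vector $X$, the bound holds without the last term.
\end{lem}

\begin{proof}
Take $Y$ independent of the $X_j$. Put $U=X\sin\theta+Y\cos\theta$ and $H=\E\nabla^2f(U)$. Then
\[
\frac{d}{d\theta}\E f(U)=\cos\theta\ \E X^\top\nabla f(U)-\sin\theta\ \E Y^\top\nabla f(U).
\]
Gaussian integration by parts gives $\E Y^\top\nabla f(U)=\cos\theta\,\langle H,\Cov Y\rangle$. We shall integrate over $0\le\theta\le\pi/2$, so it suffices to show that
\begin{equation}\label{stein}
\E X^\top\nabla f(U)=\sin\theta\,\langle H,\Cov X\rangle+O(C_f\,nD^2\mu^3).
\end{equation}
For Gaussian $X$ this holds with no remainder. In general, let $U_j=\sin\theta\sum_{|i-j|<D}X_i$ and $U_j'=\sin\theta\sum_{|i-j|<2D}X_i$. Since $X_j$ is centered and independent of $U-U_j$,
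\[
\E X_j^\top\nabla f(U)=\int_0^1\E\big[X_j^\top\nabla^2f(U-vU_j)\,U_j\big]\,dv .
\]
Replace the Hessian by $\nabla^2f(U-U_j')$. By H\"older's inequality this costs $O(C_fD^2\mu^3)$. The new Hessian is independent of $(X_j,U_j)$, so it may be replaced by its mean, which is within $O(C_fD\mu)$ of $H$ in operator norm. Thus $\E X_j^\top\nabla f(U)=\E X_j^\top HU_j+O(C_fD^2\mu^3)$. Summing over $j$ gives \eqref{stein}, because $\sum_j\E X_jU_j^\top=\sin\theta\,\Cov X$.
\end{proof}

\begin{lem}\label{l:cou}
On an extension of the probability space there are independent $V_j\sim N_p(0,\Sigma_j)$ with
\[
\max_k\|S_ke-S_kV\|_\infty=O_p\big(\Theta n^{1/3}\ell^{-1}\log^{5/2}n\big).
\]
\end{lem}

\begin{proof}
\emph{Filter.} Given $x=(x_j)_{j\le n}$ in $\R^p$, extended by zero, define $Ax=(z_j)_{1\le j\le2n}$ by
\[
z_0=0,\qquad z_j=(1-1/\ell)z_{j-1}+x_j/\ell .
\]
Let $w_j$ be the weights of $S_kx(u)$ in Lemma~\ref{l:ll}(i). Since $x_j=\ell z_j-(\ell-1)z_{j-1}$ and $w_{2n+1}=0$,
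\[
S_kx(u)=\sum_{j=1}^{2n}\{w_{j+1}+\ell(w_j-w_{j+1})\}z_{j,k}.
\]
The sequence in braces is local by that lemma, so \eqref{abel} gives
\begin{equation}\label{filter}
\|S_kx\|_\infty\lesssim\M(Ax).
\end{equation}
As a vector in $\R^{2np}$, $Ax=\sum_ja_j\otimes x_j$, where $a_j\in\R^{2n}$ has $i$th entry $\ell^{-1}(1-1/\ell)^{i-j}1\{i\ge j\}$. Summing a geometric series gives $|a_j|\le\ell^{-1/2}$. Also $|a_j-a_{j+1}|\le2/\ell$, because $\ell(a_j-a_{j+1})$ is the $j$th unit vector minus $a_{j+1}$.

\emph{Moments.} Let $\eta=(nh^3)^{-1/6}$, so that $\eta\to0$ and $\eta^3=n\ell^{-3/2}$. For $V$ with the stated law,
\[
\Cov(A\bar e)-\Cov(AV)=\sum_{|i-j|<D}a_j(a_i-a_j)^\top\otimes\Gamma_{ji}+\sum_ja_ja_j^\top\otimes\Big(\sum_i\Gamma_{ji}-\Sigma_j\Big).
\]
By $\|\Gamma_{ji}\|_{\tr}\lesssim\Theta^2$ and Lemma~\ref{l:dep}(ii), the trace norm of this matrix is
\[
O\big(D^2\Theta^2(n\ell^{-3/2}+\ell^{-1})\big)=O(D^2\Theta^2\eta^3).
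\]
By Lemma~\ref{l:dep}(i), $\|a_j\otimes\bar e_j\|_3\lesssim\sqrt{p/\ell}\lesssim\Theta\ell^{-1/2}$.

\emph{Noise.} Let $\sigma=D\Theta\eta$, and let $\zeta,\zeta'$ be standard Gaussian in $\R^{2np}$, with $\zeta$ independent of $\Upsilon_n$ and $\zeta'$ independent of $V$. For a Borel set $B$ put $f(z)=\Pp(z+\sigma\zeta\in B)$. The $r$th derivative of $f$ along a unit vector $v$ is $\sigma^{-r}\E[1_B(z+\sigma\zeta)\mathrm{He}_r(v^\top\zeta)]$, where $\mathrm{He}_r$ is the Hermite polynomial. By polarization, all second and third derivatives along unit vectors are $O(\sigma^{-2})$ and $O(\sigma^{-3})$, with absolute constants. Lemma~\ref{l:int} now gives
\[
\sup_B|\Pp(A\bar e+\sigma\zeta\in B)-\Pp(AV+\sigma\zeta'\in B)|\lesssim D^2\eta^3\Big(\frac{\Theta^2}{\sigma^2}+\frac{\Theta^3}{\sigma^3}\Big)=\eta+\frac1D\to0 .
\]

\emph{Coupling.} Couple $A\bar e+\sigma\zeta$ maximally to a vector with the law of $AV+\sigma\zeta'$, and draw $(V,\zeta')$ from its conditional law given that vector. With probability tending to one, $A(\bar e-V)=\sigma(\zeta'-\zeta)$. Hence, by \eqref{filter} and \eqref{gauss}, with probability tending to one,
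\[
\max_k\|S_k\bar e-S_kV\|_\infty\lesssim\sigma\{\M(\zeta)+\M(\zeta')\}\lesssim\sigma\sqrt{(\log n)/\ell}\asymp\Theta n^{1/3}\ell^{-1}\log^{5/2}n .
\]
Finally, $\|S_ke-S_k\bar e\|_\infty\lesssim\M(e-\bar e)\le1/\ell$ w.h.p., by Lemma~\ref{l:dep}(i).
\end{proof}

\subsection{A lemma on monotone rearrangement}

\begin{lem}\label{l:re}
Let $\T=[\tau,1-\tau]$ with $\tau=\max_k(h_{r,k}\vee h_{d,k}\log h_{d,k}^{-1})$. On $\mathcal E$ the following hold, for all $k$ and all $t,t'\in\hT\cup\T$ with $|t-t'|\lesssim R_n$.
\begin{enumerate}\itemsep0pt
\item[(i)] The endpoints of $\hT$ are within $O(R_n)$ of those of $\T$.
\item[(ii)] $W_{i,k}(t)=0$ unless $|i/N-t|\lesssim b$, and $\sum_iW_{i,k}(t)=1+O(b)$.
\item[(iii)] The equation $F_k(s)=t$ has a unique solution $\hat m_{I,k}(t)$, and
\[
\hat m_{I,k}(t)-m_k(t)=\sum_iW_{i,k}(t)(\tilde m_k-m_k)(i/N)+O(R_n^2/b+b^2).
\]
\item[(iv)] If $\pi_i=W_{i,k}(t)$ or $\pi_i=\hat W_{i,k}(t)$, then for every Lipschitz $f$ on $[0,1]$,
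\[
\Big|\sum_i\{\pi_i-W_{i,k}(t')\}f(i/N)\Big|\lesssim R_n\Lip f+b\|f\|_\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Drop the index $k$, and let $h,b$ stand for $h_{r,k},h_{d,k}$. By Lemma~\ref{l:ll}(ii), $r:=\|\tilde m-m\|_\infty\lesssim R_n$. By (A1) and (A2), $m^{-1}$ has bounded first and second derivatives. Let $\xi$ have density $K_d$, and define $F^0$ like $F$ with $m$ in place of $\tilde m$.

(i) For $s\in[m(0)+b,m(1)-b]$, since $\E\xi=0$,
\begin{equation}\label{F0}
F^0(s)=\frac1N\,\E\#\{i:m(i/N)\le s-b\xi\}=\E m^{-1}(s-b\xi)+O(1/N)=m^{-1}(s)+O(b^2);
\end{equation}
compare \citet[Lemma 2.1]{DNP}. As $\mathbb K$ is nondecreasing, $F^0(s-r)\le F(s)\le F^0(s+r)$. Therefore
\begin{equation}\label{F}
F(s)=m^{-1}(s)+O(R_n)\qquad\text{for }s\in[m(h/4),m(1-h/4)].
\end{equation}
Apply this to $\underline m=m(h)+O(R_n)$ and $\overline m=m(1-h)+O(R_n)$ to get (i). In particular, $t,t'\in[h/2,1-h/2]$.

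(ii) The first claim follows from (A2). The function $u\mapsto K_d((m(u)-m(t))/b)$ has total variation $O(1)$. Comparing its Riemann sum with its integral, we get
\[
\sum_iW_i(t)=m'(t)\,\E(m^{-1})'(m(t)+b\xi)+O(1/(Nb))=1+O(b).
\]

(iii) Since $F$ is continuous and nondecreasing, \eqref{F} shows that $F(s)=t$ has a solution and that every solution satisfies $s=m(t)+O(R_n)$. Fix one. The arguments of $\mathbb K$ in the $i$th terms of $F(s)$ and $F^0(m(t))$ differ by $\Delta_i/b$, where
\[
\Delta_i=s-m(t)-(\tilde m-m)(i/N)=O(R_n)=o(b).
\]
These two terms are equal unless $|i/N-t|\lesssim b$, which leaves $O(Nb)$ indices. Since $\mathbb K'=K_d$ is Lipschitz, Taylor's formula gives
\[
t-F^0(m(t))=\frac1{m'(t)}\sum_iW_i(t)\Delta_i+O(R_n^2/b).
\]
The left side is $O(b^2)$ by \eqref{F0}. The expansion now follows from (ii), because $R_nb\le b^2$.

For uniqueness, put
\[
\omega_i=\frac{m'(t)}{Nb}K_d\Big(\frac{\tilde m(i/N)-s}b\Big).
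\]
The three sequences $\omega_i$, $W_i(t)$ and $W_i(t')$ vanish unless $|i/N-t|\lesssim b$, and they differ termwise by $O(R_n/(Nb^2))$. Hence
\begin{equation}\label{l1}
\sum_i|\omega_i-W_i(t')|+\sum_i|W_i(t)-W_i(t')|\lesssim R_n/b .
\end{equation}
By (ii) and $b\le R_n/b$, we get $m'(t)F'(s)=\sum_i\omega_i=1+O(R_n/b)>0$. So the solution is unique.

(iv) Since $\hat W_i(t)=\omega_i/\sum_{i'}\omega_{i'}$, \eqref{l1} gives $\sum_i|\pi_i-W_i(t')|\lesssim R_n/b$ for both choices of $\pi$. By (ii), $\sum_i\{\pi_i-W_i(t')\}=O(b)$. Now substitute $f(i/N)=f(t)+O(b\Lip f)$, which is valid wherever a weight is nonzero.
\end{proof}

\subsection{Uniform bounds for the smoothers}

\begin{lem}\label{l:ll}
Let $u\in[0,1]$ and write $S_kx(u)=\sum_{j=1}^nw_jx_{j,k}$, with $w_j$ given by the same formula for all $j\in\mathbb Z$.
\begin{enumerate}\itemsep0pt
\item[(i)] The sequences $w_j$ and $\ell(w_j-w_{j+1})$ are local, and $w_j=0$ unless $|t_j-u|\le h_{r,k}$. Moreover, $\|S_kx\|_\infty+h\Lip(S_kx)\lesssim\M(x)$.
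\item[(ii)] On $\mathcal E$, $\|\tilde m_k-m_k\|_\infty\lesssim R_n$.
\item[(iii)] If $u$ is within $O(b)$ of $[h_{r,k},1-h_{r,k}]$, then $\sum_{j=1}^nw_j=1+o(1)$ and, on $\mathcal E$,
\[
\tilde m_k(u)-m_k(u)=S_ke(u)+O(h^3+R_nb^2/h^2).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $g\asymp h$ put $v_j=(t_j-u)/g$ and $T_{\kappa,g}x(u)=(ng)^{-1}\sum_{j=1}^n\kappa(v_j)x_{j,k}$. If $\kappa$ has bounded variation and vanishes outside $[-1,1]$, then $\kappa(v_j)/(ng)$ is local, so $|T_{\kappa,g}x|\lesssim\M(x)$. Suppose also that $\kappa$ is Lipschitz and $\kappa'$ has bounded variation. Then $(T_{\kappa,g}x)'=-g^{-1}T_{\kappa',g}x$ almost everywhere, and
\[
\frac\ell{ng}\{\kappa(v_j)-\kappa(v_{j+1})\}=-\frac\ell{(ng)^2}\int_0^1\kappa'\Big(v_j+\frac y{ng}\Big)dy
\]
is local.

(i) The smoother $S_k$ is a linear combination of two such $T_{\kappa,h_{r,k}}$, with $\kappa(v)=\tilde K_r(v)$ and $\kappa(v)=v\tilde K_r(v)$. The range of integration in $\nu_a$ contains $[0,1]$ or $[-1,0]$, so the Gram determinant $\nu_0\nu_2-\nu_1^2$ is bounded away from zero. The two coefficients are therefore bounded and $O(1/h)$-Lipschitz in $u$. This proves (i).

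(ii) Let
\[
s_a=\frac1{ng}\sum_{j=1}^nv_j^aK_r(v_j)=\int_{-u/g}^{(1-u)/g}v^aK_r(v)\,dv+O(1/\ell).
\]
As before, $s_0s_2-s_1^2\gtrsim1$. The local linear weights are $(s_2-s_1v_j)K_r(v_j)/\{ng(s_0s_2-s_1^2)\}$, and they reproduce linear functions. Taylor's formula for $m_k$ gives
\begin{equation}\label{ll}
\hat m_{k,g}(u)-m_k(u)=\frac{g^2m_k''(u)}2\,\frac{s_2^2-s_1s_3}{s_0s_2-s_1^2}
+\frac{s_2T_{K_r,g}e(u)-s_1T_{vK_r,g}e(u)}{s_0s_2-s_1^2}+O(h^3).
\end{equation}
This is $O(h^2+\M(e))$, which proves (ii).

(iii) Let $g$ be $h_{r,k}$ or $h_{r,k}/\sqrt2$. The part of $[-1,1]$ outside $[-u/g,(1-u)/g]$ has length $O(b/h)$, and $K_r=O(b/h)$ there. Since $1/\ell\le b^2/h^2$, both $s_a$ and $\nu_a$ equal $\int v^aK_r+O(b^2/h^2)$. Thus
\begin{equation}\label{ST}
S_kx(u)=T_{\tilde K_r,h_{r,k}}x(u)+O(\M(x)b^2/h^2).
\end{equation}
Taking $x_{j,k}=1$ for $j\le n$ gives $\sum_{j=1}^nw_j=\int\tilde K_r+o(1)=1+o(1)$. On $\mathcal E$, the right side of \eqref{ll} equals
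\[
\tfrac12g^2m_k''(u)\int v^2K_r(v)\,dv+T_{K_r,g}e(u)+O(h^3+R_nb^2/h^2).
\]
The jackknife cancels the first term and turns the second into $T_{\tilde K_r,h_{r,k}}e(u)$. Now apply \eqref{ST}.
\end{proof}

\subsection{Auxiliary lemmas}

For centered $d$-dependent real variables $X_j$, an integer interval $I$ and $r\ge2$,
\begin{equation}\label{MZ}
\Big\|\sum_{j\in I}X_j\Big\|_r\le2\sqrt{rd|I|}\,\max_j\|X_j\|_r .
\end{equation}
For $d=1$ this is the Marcinkiewicz--Zygmund bound, which follows from symmetrization and the inequalities of Khinchine and Minkowski. For general $d$, split $I$ into residue classes modulo $d$ and use Cauchy--Schwarz.

\begin{lem}\label{l:dep}
The vectors $\bar e_j$ have the following properties.
\begin{enumerate}\itemsep0pt
\item[(i)] $\|\bar e_{j,k}\|_r\lesssim r$ for $r\ge1$, and $\sum_j|e_j-\bar e_j|\le1$ w.h.p. Moreover, $p\lesssim\Theta^2$.
\item[(ii)] $\sum_{j=1}^n\|\Sigma_j-\sum_{i=1}^n\Gamma_{ji}\|_{\tr}\lesssim D^2\Theta^2$.
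\item[(iii)] $\|\sum_{j\in I}\bar e_{j,k}\|_{2\log n}\lesssim\sqrt{|I|}\log^{5/2}n$ for every interval $I$, and $\mathcal E$ holds w.h.p.
\end{enumerate}
\end{lem}

\begin{proof}
The martingale $\E(G(u,\Upsilon_j)\mid\varepsilon_{j-i},\dots,\varepsilon_j)$, $i\ge0$, converges to $G(u,\Upsilon_j)$. By Jensen's inequality, its $i$th increment has $\|\cdot\|_2\le\delta_q(i)$. So (B2) gives, for $v\ge1$,
\begin{equation}\label{trunc}
\|G(u,\Upsilon_j)-\E(G(u,\Upsilon_j)\mid\varepsilon_{j-v+1},\dots,\varepsilon_j)\|_2\lesssim\Theta\chi^v .
\end{equation}
For $j=v$ the conditional expectation is independent of $\Upsilon_0$. With (B1), this shows that $\|\gamma_v(u)\|_{\tr}\lesssim\Theta^2\chi^{|v|}$ for all $v\in\mathbb Z$. Note that $\chi^D$ is smaller than any negative power of $n$.

(i) The first claim follows from (B5) and Jensen's inequality, and the second from \eqref{trunc} and Markov's inequality. For the third, $p\underline\Lambda\le\tr\Sigma_1\le\sum_v\|\gamma_v(t_1)\|_{\tr}\lesssim\Theta^2$.

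(ii) If $|v|<D$ and $1\le j+v\le n$, then (B1) and \eqref{trunc} give
\[
\|\Gamma_{j,j+v}-\gamma_v(t_j)\|_{\tr}\lesssim\Theta\|G(t_{j+v},\Upsilon_0)-G(t_j,\Upsilon_0)\|_2+\Theta^2\chi^D .
\]
By (B3), the sum over these pairs $(j,v)$ is $O(D^2\Theta^2)$. There are $O(D^2)$ pairs with $|v|<D$ and $j+v\notin[1,n]$, and each contributes $O(\Theta^2)$. At lags $|v|\ge D$ the matrices $\Gamma$ vanish, and the $\gamma_v(t_j)$ contribute $O(n\Theta^2\chi^D)$ in total.

(iii) The moment bound is \eqref{MZ} with $d=D$, combined with (i). By the maximal bound and (i), w.h.p.\ $\M(e)\le\M(\bar e)+1/\ell\lesssim\ell^{-1/2}\log^{5/2}n=o(R_n)$.
\end{proof}

The last lemma is quoted. It is due to \citet{Naz}; this form is Theorem 1 of \citet{CCK17}.

\begin{lem}[Nazarov's inequality]\label{l:naz}
If $Y$ is a centered Gaussian vector in $\R^d$ with $\E Y_i^2\ge\underline\sigma^2>0$ for all $i$, then for every $x\in\R$ and $a>0$,
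\[
\Pp\big(x<\max_iY_i\le x+a\big)\le\frac a{\underline\sigma}\big(\sqrt{2\log d}+2\big).
\]
\end{lem}

\end{document}
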